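# Complete Leading-Order Decay Rate of the Axial Charge in a Hot QED Plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete leading-order chirality flipping rate, $\Gamma_{\rm flip}=C\alpha m_e^2/T$, of an ultrarelativistic QED plasma. Interference between successive soft scatterings, previously held to be subleading, enters at leading order and removes the logarithmic dependence of $C$ on $\alpha$. For the electron-photon plasma we obtain $0.33<C<0.37$, less than one third of the published value $1.17$. Our formula also covers a nonzero electron chemical potential and any number of additional light charged species.

---

An excess of right- over left-handed electrons can amplify helical magnetic fields and carry their energy to larger scales. This makes it a possible ingredient of primordial magnetogenesis [1,2]. The mechanism operates only until the electron mass erases the excess, and recent work finds that this erasure can decide whether a chiral dynamo works at all [3]. The chirality flipping rate $\Gamma_{\rm flip}$ is therefore a basic input of chiral magnetohydrodynamics.

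Boyarsky, Cheianov, Ruchayskiy, and Sobol [4,5] showed that for $m_e\ll eT$ this rate is first order in $\alpha=e^2/4\pi$:

$$\Gamma_{\rm flip}=C\,\alpha\,\frac{m_e^2}{T}.\tag{1}$$

They identified two channels. The exchange of a soft fermion contributes $0.24$ to $C$; the same process had appeared in the study of axial charge fluctuations by Hou and Lin [6]. The second channel consists of nearly collinear $1\leftrightarrow2$ processes. In Refs. [4,5] it is opened by giving the electron a finite width, and Ref. [5] argues that Landau-Pomeranchuk-Migdal (LPM) interference is of higher order. The resulting coefficient varies logarithmically with $\alpha$ and equals $1.17$ at $\alpha=1/137$. To our knowledge this is still the most complete calculation available.

In this work we show that LPM interference contributes at leading order, and we include it. The coefficient is then independent of $\alpha$ and is given by Eqs. (9)–(11). For the plasma considered in Refs. [4,5] it is $C=0.35\pm0.02$; see Eq. (14).

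The idea is simple. The electron width is dominated by scatterings with very small momentum transfer. Such scatterings cannot distinguish the electron before the emission of a collinear photon from the electron after it, so they cannot induce the emission. The rate depends only on the scattering of the neutral dipole formed by the two electron lines.

The tools needed to implement this are known. The helicity-flip vertex is that of light-front QED, and it appears in Migdal's theory of bremsstrahlung in matter [7]. The thermal ladder resummation is due to Arnold, Moore, and Yaffe [8], with the kernel found in Ref. [9]. Ladders with a momentum-independent vertex occur in dilepton production [10], and LPM resummation has been applied to electron equilibration above the electroweak crossover [11]. What is new here is the resulting mass-induced rate and the two-sided bounds that fix its value.

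We now turn to the calculation. Let the right- and left-handed electrons have chemical potentials $\mu\pm\mu_5$, with $\mu_5$ infinitesimal and $\nu=\mu/\pi T$ fixed as $\alpha\to0$. The axial charge density is $q_5=\mu_5T^2(1+3\nu^2)/3$. The Debye mass and the asymptotic masses of the photon and electron are [12]

$$m_D^2=\frac{N e^2T^2}{3},\qquad m_\gamma^2=\frac{m_D^2}{2},\qquad m_\infty^2=\frac{e^2T^2}{4}(1+\nu^2).\tag{2}$$

Electrons alone give $N=1+3\nu^2$. Each further ultrarelativistic Dirac fermion with charge $Qe$ and zero chemical potential adds $Q^2$ to $N$.

For $m_e\ll eT$ the rate (1) is much smaller than the kinetic equilibration rate $\sim\alpha^2T$. We may then apply the golden rule to the perturbation $m_e(O+O^\dagger)$, where $O=\psi_R^\dagger\psi_L$. Let $W$ be the equilibrium rate of flips in one direction per unit volume. A flip changes the axial charge by two, and detailed balance fixes the ratio of the two directions to be $e^{2\mu_5/T}$. Hence $\dot q_5=-4W\mu_5/T$, and

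$$\Gamma_{\rm flip}=\frac{12\,W}{T^3(1+3\nu^2)},\qquad W=m_e^2\int d^4x\,\langle O^\dagger(x)O(0)\rangle .\tag{3}$$

The average is taken in massless QED. Two momentum regions contribute to $W$ at order $e^2$ (Supplemental Material, Sec. C).

In the first region both fermion lines attached to $O$ have momenta $\sim eT$. Hard thermal loop (HTL) resummation gives (Sec. A)

$$W_{\rm soft}=\frac{m_e^2m_\infty^2}{12\pi}\,\frac{C_s}{\cosh^2(\mu/2T)},\qquad C_s=0.244 .\tag{4}$$

At $\mu=0$ this confirms the soft contribution found in Ref. [4].

In the second region a right-handed electron of energy $p_1$ becomes a left-handed electron of energy $p_2$ and a nearly collinear photon of energy $k=p_1-p_2$. We let $p_1$ and $p_2$ take both signs, which includes absorption, positrons, annihilation, and pair creation. The mass insertion and the photon vertex combine into one local vertex (Sec. B), with

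$$|\mathcal M|^2=2e^2m_e^2\,\frac{k^2}{|p_1p_2|}.\tag{5}$$

If $\mathbf P$ is the electron momentum transverse to the photon, the energy mismatch of the process is

$$\delta E=\frac{k}{2p_1p_2}\left(\mathbf P^2+m_\infty^2\right)+\frac{m_\gamma^2}{2k}\sim e^2T.\tag{6}$$

During the formation time $1/|\delta E|$ the two electron lines scatter off the plasma. When their transverse separation is $b$, the scattering destroys their coherence at the rate

$$v(b)=\frac{e^2T}{2\pi}D(m_Db),\qquad D(r)=\ln\frac r2+\gamma_E+K_0(r).\tag{7}$$

Since $v\sim\delta E$, all orders in $v$ must be kept. They are summed by the decaying solution of a two-dimensional Schrödinger equation,

$$\left[-\nabla^2+a-i\eta D(r)\right]\Psi=\delta^{(2)}(\mathbf r),\qquad \Phi(a,\eta)\equiv4\pi\,{\rm Im}\,\Psi(0).\tag{8}$$

Adding the two regions gives our main result:

$$C=\frac{1}{1+3\nu^2}\left[\frac{(1+\nu^2)\,C_s}{\cosh^2(\mu/2T)}+C_c\right],\tag{9}$$

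$$C_c=\frac{3}{8\pi^3T^2}\int_{\mathbb R^2}\frac{dp_1\,dp_2\;k^2\,\Phi(a,\eta)}{|p_1p_2|\cosh\frac{p_1-\mu}{2T}\cosh\frac{p_2-\mu}{2T}\left|\sinh\frac{k}{2T}\right|},\tag{10}$$

$$a=\frac{3(1+\nu^2)}{4N}+\frac{p_1p_2}{2k^2},\qquad \eta=\frac{3\,|p_1p_2|}{\pi N\,|k|\,T}.\tag{11}$$

The coupling constant does not appear in these expressions.

The difference from Refs. [4,5] is visible already at first order in the scattering. For $a>0$ and small $\eta$ we have $\Phi\simeq\eta h(a)$, where

$$h(a)=\int_0^\infty\frac{dq}{q(q^2+1)}\left[\frac1a-\int_0^1\frac{dz}{a+z(1-z)q^2}\right]\tag{12}$$

and $q$ is the momentum transfer in units of $m_D$. The first term in the bracket is the electron width. On its own it diverges at small $q$, and cutting it off at $q\sim e$ produces the familiar $\ln(1/e)$. The second term is the exchange of one soft photon between the two electron lines. It has the same order in $e$ and cancels the divergence exactly.

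Dropping the exchange term amounts to replacing $D$ by the constant $\ln(1/e)$, which gives $\Phi=\arctan[\eta\ln(1/e)/a]$. At $\mu=0$, the region of Eq. (10) where one fermion energy $p$ is small contributes $(3/2\pi)\int\Phi\,dp/p$. With the width alone, $\Phi\simeq\pi/2$ down to $p\sim T/\ln(1/e)$, and we obtain $\frac34\ln\ln(1/e)$. This is the double logarithm of Ref. [4], with the coefficient $3/4$ of Eq. (22) in Ref. [5]. The agreement checks our normalization and shows that the double logarithm results from omitting the exchange term.

To evaluate Eq. (10) we do not need to solve Eq. (8). In Sec. D we prove that for all $a>0$ and $\eta>0$,

$$\frac{\eta\,h(a)}{1+0.049\,\eta^2a^{-9/2}/h(a)}\le\Phi(a,\eta)\le\eta\,h(a).\tag{13}$$

For the electron-photon plasma ($N=1$, $\mu=0$), the same argument reduces the problem to two one-dimensional integrals and gives $0.088<C_c<0.121$. Therefore

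$$\boxed{\;\Gamma_{\rm flip}=C\,\alpha\,\frac{m_e^2}{T},\qquad 0.33<C<0.37 .\;}\tag{14}$$

The published rate is too large by a factor of more than three. Soft fermion exchange, which accounted for one fifth of it, supplies at least two thirds of the corrected rate.

*Dense plasmas and the early Universe.*—Equation (9) shows that a chemical potential suppresses the soft channel exponentially, because the soft states are Pauli blocked. For electrons alone $a>1/8$ at every $\mu$, so the bounds (13) always apply to the collinear channel. At fixed $\alpha$ and sufficiently large $\mu/T$, the Coulomb scattering contribution of order $\alpha^2$ [13] must be added.

In the early Universe $\mu\simeq0$, but $N$ grows with temperature. The soft term does not depend on $N$, and $\Phi\ge0$, so $C\ge0.244$ for any charged content. The collinear term changes character at $N=6$, where $m_\gamma=2m_\infty$. Above this value $a$ can be negative, and a photon can decay into an electron and a positron of equal helicity without any scattering.

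Three charged leptons and five quarks give $N=20/3$. Neglecting corrections in $\alpha_s$, this channel is therefore open for $m_b\ll T\ll m_W$. With scattering switched off it gives $C_c\approx0.58$ (Sec. D), which suggests $C\approx0.8$ in that epoch. This figure is only an estimate: scattering matters near the threshold, and we have not evaluated Eq. (10) in full for $N>1$.

*Conclusion and outlook.*—We have obtained the chirality flipping rate at complete leading order, for any chemical potential and light charged content. Its coefficient is independent of $\alpha$ and equals $0.35\pm0.02$ in the electron-photon plasma. This interval refers to the leading-order coefficient. Corrections of relative order $e$, up to logarithms, have not been computed and may well exceed its width. Other natural extensions are the rate for quarks, which needs the three-body kernel of Ref. [8], and the rate at $T\sim m_W$, where the weak bosons take part.

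---

# Supplemental Material

## A. Contribution of soft fermions

The retarded HTL propagator of a right-handed fermion is $\Pi_+/d_++\Pi_-/d_-$, where $\Pi_\pm=(1\pm\boldsymbol\sigma\cdot\hat{\mathbf q})/2$ and [12]

$$d_\pm=\omega\mp q-\frac{m_\infty^2}{2}\int\frac{d\Omega_{\mathbf n}}{4\pi}\,\frac{1\mp\mathbf n\cdot\hat{\mathbf q}}{\omega-\mathbf n\cdot\mathbf q+i0}.\tag{A.1}$$

For a left-handed fermion the projectors are interchanged. With $\rho_\pm=-2\,{\rm Im}(1/d_\pm)$, Eq. (3) becomes

$$W_{\rm soft}=2m_e^2\int\frac{d\omega\,d^3q}{(2\pi)^4}\,n_F(\omega-\mu)\,[1-n_F(\omega-\mu)]\,\rho_+\rho_- .\tag{A.2}$$

For soft $\omega$ the statistical factor equals $1/[4\cosh^2(\mu/2T)]$. The poles of $\rho_+$ and $\rho_-$ are timelike and distinct for $q>0$, so only the spacelike cuts overlap.

On the cuts we set $\omega/q=y=\tanh(s/2)$ and $X=4q^2/m_\infty^2$. The angular integral in Eq. (A.1) then gives

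$$d_\pm=\mp(1\mp y)\frac{m_\infty^2}{4q}\,(X+b_\pm\mp i\pi),\qquad b_\pm=1+e^{\pm s}\pm s .\tag{A.3}$$

Using $dy/(1-y^2)=ds/2$ and $q^5dq=m_\infty^6X^2dX/128$, we arrive at Eq. (4) with

$$C_s=\frac38\int_{-\infty}^\infty ds\,Y(s),\qquad Y(s)=\int_0^\infty\frac{X^2\,dX}{[(X+b_+)^2+\pi^2][(X+b_-)^2+\pi^2]} .\tag{A.4}$$

This is the integral of Ref. [4] in different variables. With $z_\pm=b_\pm+i\pi$ and $\Delta=b_+-b_-$, partial fractions give

$$Y(s)=\frac{1}{\pi\Delta}\,{\rm Im}\left[\frac{z_+^2\ln z_+}{\Delta+2\pi i}+\frac{z_-^2\ln z_-}{\Delta-2\pi i}\right].\tag{A.5}$$

The function $Y$ is even and decays as $e^{-|s|}$. At $s=0,1,\dots,9$ the values of $10^5\,Y$ are

$$12321,\ 11050,\ 7849,\ 4345,\ 1931,\ 745,\ 269,\ 96,\ 35,\ 13 .$$

The trapezoidal rule gives $\int Y\,ds=0.6500$ with either step 1 or step 2. Hence $C_s=0.244$.

## B. Contribution of collinear processes

*1. The vertex.* Take the collinear direction to be $z$. Define $\pi_0=i\partial_t-eA^0$, $\boldsymbol\pi=-i\nabla-e\mathbf A$, $\pi_\pm=\pi_x\pm i\pi_y$, and $2\hat p=\pi_0+\pi_z$. Write $\psi_R=(R,r)$ and $\psi_L=(l,L)$, where $R$ and $L$ are the large components. The massless Weyl equations fix the small components:

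$$r=\frac1{2\hat p}\,\pi_+R,\qquad l=-\frac1{2\hat p}\,\pi_-L .\tag{B.1}$$

Inserting these into $O=R^\dagger l+r^\dagger L$ and integrating by parts, we find

$$\int d^4x\,O=\int d^4x\;R^\dagger\Big[\pi_-,\frac1{2\hat p}\Big]L .\tag{B.2}$$

The integration by parts discards the time derivative of a term of size $(p_\perp/p^2)R^\dagger L$. Since $p_\perp\sim eT$ changes at the rate $e^2T$, that term affects $W$ only at order $e^4$.

The commutator in Eq. (B.2) is proportional to the field strength, so the vertex is gauge invariant and vanishes without a photon. In the gauge $A^0+A^z=0$ its matrix element is

$$-e\,(A_x-iA_y)\left(\frac1{2p_2}-\frac1{2p_1}\right).\tag{B.3}$$

Each fermion supplies a normalization factor $\sqrt{2|p_i|}$. The combination $A_x-iA_y$ has modulus $\sqrt2$ for one circular polarization and vanishes for the other. Multiplying by $m_e$ and squaring gives Eq. (5).

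The virtual electron between the mass insertion and the photon vertex lives for a time $\sim1/T$. It has shrunk to a point in Eq. (B.2), and so it cannot suppress the interference that builds up over times $\sim1/(e^2T)$.

*2. Multiple scattering.* We use the following result of Refs. [8,9]. At leading order, a hard fermion moving along $z$ feels the soft field through the spin-independent potential $U=e(A^0-A^z)$. On the time scale $1/(e^2T)$ this potential acts as Gaussian white noise:

$$\langle U(t,\mathbf b)\,U(0,\mathbf 0)\rangle=\delta(t)\int\frac{d^2q_\perp}{(2\pi)^2}\,\mathcal C(q_\perp)\,e^{i\mathbf q_\perp\cdot\mathbf b},\qquad \mathcal C(q_\perp)=\frac{e^2T\,m_D^2}{q_\perp^2(q_\perp^2+m_D^2)} .\tag{B.4}$$

The two fermion lines joining $O$ to $O^\dagger$ acquire opposite phases, and the photon acquires none. Averaging $\exp\{-i\int dt\,[U(t,\mathbf b)-U(t,\mathbf 0)]\}$ gives the damping rate

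$$v(b)=\int\frac{d^2q_\perp}{(2\pi)^2}\,\mathcal C(q_\perp)\left(1-e^{i\mathbf q_\perp\cdot\mathbf b}\right).\tag{B.5}$$

The first term is the sum of the two widths, and the second is the exchange between the lines. Equation (7) follows from the identity

$$D(r)=\int_0^\infty dq\,\frac{1-J_0(qr)}{q(q^2+1)}\ \ge0 .\tag{B.6}$$

The vertex (5) does not depend on $\mathbf P$, so the two lines start and end at $\mathbf b=0$. The phase-space integral in the golden rule is therefore replaced as follows:

$$\int\frac{d^2P}{(2\pi)^2}\,2\pi\delta(\delta E)\ \longrightarrow\ 2\,{\rm Re}\,\langle\mathbf 0|\frac{1}{i\,\delta E+v}|\mathbf 0\rangle=\frac{|p_1p_2|}{\pi|k|}\,\Phi(a,\eta).\tag{B.7}$$

In the last step we set $\mathbf P=-i\nabla_{\mathbf b}$ and $\mathbf r=m_D\mathbf b$, and factored out $km_D^2/(2p_1p_2)$. Reversing the sign of this factor conjugates the matrix element and leaves its real part unchanged. The parameters are

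$$a=\frac{m_\infty^2+m_\gamma^2\,p_1p_2/k^2}{m_D^2},\qquad \eta=\frac{e^2T\,|p_1p_2|}{\pi m_D^2\,|k|},\tag{B.8}$$

which is Eq. (11).

Multiplying Eq. (8) by $\Psi^*$, integrating, and taking the imaginary part gives $\Phi=4\pi\eta\int d^2r\,D|\Psi|^2\ge0$. For $\eta\to0$ one has $\Phi\to\pi\theta(-a)$, which is the free two-body phase space.

*3. The rate.* For $p_1>p_2>0$, the golden rule gives

$$dW=\frac{k^2dk}{2\pi^2}\,\frac{dp_2}{2\pi}\,\frac{|\mathcal M|^2}{8kp_1p_2}\,\frac{p_1p_2}{\pi k}\,\Phi\,S=\frac{|\mathcal M|^2\,\Phi\,S}{32\pi^4}\,dp_1dp_2 ,\tag{B.9}$$

with the statistical factor

$$S=n_F(p_1-\mu)[1-n_F(p_2-\mu)]\,|1+n_B(k)|=\frac{1}{8\cosh\frac{p_1-\mu}{2T}\cosh\frac{p_2-\mu}{2T}\left|\sinh\frac k{2T}\right|}.\tag{B.10}$$

The lines $p_1=0$, $p_2=0$, and $k=0$ divide the plane into six sectors. These correspond to the six processes that lower the axial charge: emission and absorption by an electron, emission and absorption by a positron, annihilation, and pair creation. Each has exactly one allowed helicity assignment. By crossing, Eq. (B.9) holds in every sector. Integrating over the plane and using Eqs. (3) and (5) gives Eq. (10).

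## C. Absence of other leading-order contributions

We use the standard power counting of Refs. [8,12] and omit logarithms. The leading order is $W/m_e^2\sim e^2T^2$. Chirality is conserved along each massless fermion line, so $O$ and $O^\dagger$ lie on the same loop, and every cut crosses at least two fermion lines.

*1. Two hard fermions.* Right- and left-handed quasiparticles of equal energy and momentum have opposite helicities. The rotational scalar $\int d^3x\,O$ cannot connect them at any order. The pinching poles that enhance the correlators of conserved currents are therefore absent.

*2. Two soft fermions.* This region is treated in Sec. A. An additional soft loop costs a factor $e$. The scalar vertex has no HTL correction, because at hard loop momentum $K$ its numerator is proportional to $K^2$ and cancels a propagator. The electron and plasmino poles meet at $q=0$, with a splitting linear in $q$. For widths $\gamma\sim e^2T$ their overlap is $\int^{eT}dq\,q^2\gamma/(q^2+\gamma^2)\sim e^3T^2$.

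*3. Two hard fermions and a hard photon.* Energy and momentum conservation force collinearity, which is the case treated in Sec. B. Each soft exchange costs $v/\delta E\sim1$, and all of them have been summed. The width of the hard photon is of order $e^4T\ll|\delta E|$.

*4. Four or more hard particles.* These contribute at order $e^4T^2$ or higher, unless a power singularity enhances them. Collinear singularities are only logarithmic, so we need only consider soft exchanges.

- Soft fermion exchange has a power singularity when the mass is inserted on the exchanged line. This is region 2.
- A flip at a soft photon vertex is proportional to the field strength, by Eq. (B.2). The extra factor $q_\perp^2$ in the rate reduces the Coulomb singularity to a logarithm.
- Soft photon exchange accompanied by a flip at a hard collinear vertex keeps its power singularity. This is region 3.

*5. Overlap of the two regions.* Separate them at a fermion momentum $\Lambda$, with $eT\ll\Lambda\ll T$. The part of Eq. (A.4) with $q>\Lambda$ is of order $(eT/\Lambda)^2$. The part of Eq. (10) with $|p_1|<\Lambda$ or $|p_2|<\Lambda$ is of order $\Lambda/T$, since $\Phi\le\eta h$ and $\eta\propto|p_1p_2|$. Small photon energies are suppressed by the factor $k^2$ and by the decay of $h(a)$ at large $a$. Both integrals can thus be extended over their full ranges and added, with no double counting at leading order.

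## D. Bounds on the collinear contribution

*1. Spectral representation.* Let $a>0$ and $H=-\nabla^2+a$. Then $\varphi=H^{-1}\delta^{(2)}=K_0(\sqrt a\,r)/2\pi$. Define the function $f=D^{1/2}\varphi$ and the non-negative operator $B=D^{1/2}H^{-1}D^{1/2}$. To make $B$ bounded one may cap $D$ at large $r$ and remove the cap at the end.

Equation (8) is equivalent to $\Psi=\varphi+i\eta H^{-1}D\Psi$. It follows that

$${\rm Im}\,\Psi(0)=\eta\,{\rm Re}\,\langle\varphi|D\Psi\rangle,\qquad D^{1/2}\Psi=(1-i\eta B)^{-1}f .$$

The spectral theorem then gives

$$\Phi=4\pi\eta\,\langle f|(1+\eta^2B^2)^{-1}|f\rangle=\eta\int\frac{d\sigma(\lambda)}{1+\eta^2\lambda^2},\tag{D.1}$$

where $\sigma$ is a positive measure that does not depend on $\eta$. Its zeroth and second moments are

$$h=4\pi\int d^2r\,D\varphi^2,\qquad h_2=4\pi\int d^2r\,D\,(H^{-1}D\varphi)^2 .\tag{D.2}$$

Dropping the denominator in Eq. (D.1) gives $\Phi\le\eta h$. Jensen's inequality for the convex function $1/(1+t)$ gives $\Phi\ge\eta h/(1+\eta^2h_2/h)$.

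*2. The two moments.* Insert Eq. (B.6) into $h$, and combine the two propagators $\varphi$ with a Feynman parameter. This gives Eq. (12). Integrating over $q$ and writing $t=z(1-z)$, we obtain

$$h(a)=\frac1{2a}\int_0^1dz\,\frac{t\ln(a/t)}{a-t}=\sum_{n\ge1}\frac{(n!)^2}{(2n+1)!\;a^{n+1}}\left[\frac{\ln a}{2}+\sum_{j=n+1}^{2n+1}\frac1j\right].\tag{D.3}$$

The series converges for $a>1/4$.

To bound $h_2$, note that $D(r)/r$ attains its maximum $0.3463$ at $r\approx2.2$. Thus $D\le cr$ with $c=0.347$. Set $\rho=\sqrt a\,r$. The inequalities $K_0(\rho)\le\sqrt{\pi/2\rho}\,e^{-\rho}$ and $2\sqrt\rho\le1+\rho$ imply

$$D\varphi\le\frac{c}{2\pi\sqrt a}\sqrt{\frac\pi8}\,(1+\rho)e^{-\rho}.\tag{D.4}$$

Direct differentiation shows that

$$(1-\nabla_\rho^2)\left[(3+3\rho+\rho^2)e^{-\rho}\right]=5(1+\rho)e^{-\rho}.$$

Since $H^{-1}$ has a positive kernel, it follows that

$$0\le H^{-1}D\varphi\le\frac{c}{10\pi a^{3/2}}\sqrt{\frac\pi8}\,(3+3\rho+\rho^2)e^{-\rho}.\tag{D.5}$$

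Using $D\le cr$ once more in Eq. (D.2), we find

$$h_2\le\frac{\pi c^3}{100\,a^{9/2}}\int_0^\infty d\rho\,\rho^2(3+3\rho+\rho^2)^2e^{-2\rho}=\frac{297\pi c^3}{800\,a^{9/2}}<\frac{0.049}{a^{9/2}} .\tag{D.6}$$

This proves Eq. (13).

*3. The thermal integral.* At $\mu=0$ substitute $p_{1,2}=(u\pm1)xT$ in Eq. (10). The four quadrants of the $(u,x)$ plane contribute equally, so

$$C_c=\frac{24}{\pi^3}\int_0^\infty\frac{du}{|u^2-1|}\int_0^\infty\frac{x\,\Phi(a,\eta)\,dx}{\sinh x\,(\cosh ux+\cosh x)},\tag{D.7}$$

$$a=\frac3{4N}+\frac{u^2-1}{8},\qquad\eta=\frac{3x|u^2-1|}{2\pi N}.$$

Define the weights

$$w_n(u)=\int_0^\infty\frac{x^n\,dx}{\sinh x\,(\cosh ux+\cosh x)} .\tag{D.8}$$

For $N=1$ we have $a=(5+u^2)/8>0$. We insert Eq. (D.1) and apply Jensen's inequality jointly in $x$ and $\lambda$ at fixed $u$. The result is

$$\frac{36}{\pi^4}\int_0^\infty\frac{w_2\,h}{1+\varepsilon}\,du\ \le\ C_c\ \le\ \frac{36}{\pi^4}\int_0^\infty w_2\,h\,du ,\tag{D.9}$$

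$$\varepsilon(u)=\frac{9(u^2-1)^2}{4\pi^2}\,\frac{w_4}{w_2}\,\frac{0.049}{a^{9/2}\,h}.$$

The integrands are smooth and even in $u$, so the trapezoidal rule converges rapidly and can be applied by hand. The required values are:

| $u$ | $w_2$ | $w_4$ | $h$ | $\varepsilon$ |
|---|---|---|---|---|
| 0 | 0.7173 | 2.472 | 0.3680 | 0.867 |
| 0.5 | 0.6670 | 2.243 | 0.3403 | 0.413 |
| 1 | 0.5259 | 1.507 | 0.2745 | 0 |
| 1.5 | 0.3651 | 0.729 | 0.2019 | 0.269 |
| 2 | 0.2506 | 0.341 | 0.1417 | 0.568 |
| 2.5 | 0.1780 | 0.172 | 0.0980 | 0.655 |
| 3 | 0.1315 | 0.0942 | 0.0681 | 0.606 |
| 3.5 | 0.1004 | 0.0552 | 0.0479 | 0.511 |
| 4 | 0.0789 | 0.0342 | 0.0344 | 0.412 |

The column $w_2$ can be checked against the exact values $w_2(0)=\frac74\zeta(3)-2\ln2$ and $w_2(1)=4w_2(3)=\frac7{16}\zeta(3)$, and against the sum rule $\int_0^\infty w_2\,du=\pi^2/6$.

The table covers $u<4.25$ and gives $0.2388$ for the lower integral in Eq. (D.9) and $0.3232$ for the upper one. We drop the positive tail from the lower integral. In the upper integral the tail is less than $0.003$, because $w_2\le2\ln2/u^2$ and $h\le(\ln a+\frac53)/[12a(a-\frac14)]$. Multiplying by $36/\pi^4=0.3696$ gives

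$$0.088<C_c<0.121 .\tag{D.10}$$

Doubling the step changes the upper value by about $10^{-4}$ and the lower one by about $0.002$. Adding $C_s=0.244$ and rounding outward gives Eq. (14).

*4. Photon decay without scattering.* For $N>6$, setting $\Phi=\pi\theta(-a)$ in Eq. (D.7) gives

$$C_c\big|_{\eta\to0}=\frac{24}{\pi^2}\int_0^{\sqrt{1-6/N}}\frac{w_1(u)\,du}{1-u^2}.\tag{D.11}$$

At $N=20/3$ the upper limit is $0.316$. On this range $w_1$ stays within 2% of $w_1(0)=\pi^2/8-1/2$, which gives the estimate $0.58$ quoted in the main text.
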